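# A short proof of propagation of smallness near codimension two for harmonic gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster and Gallegos proved that smallness of the gradient of a harmonic function in $\mathbb R^n$ propagates from every set of positive $(n-2+\delta)$-dimensional Hausdorff content. We give a short, self-contained proof. It uses Cauchy's estimates, the pigeonhole principle for the exponents of a monomial, and one linear recursion.

## 1. Introduction

Let $B_r\subset\mathbb R^n$ be the ball of radius $r$ about the origin. We assume $n\ge2$, since harmonic functions of one variable have constant gradient. The Hausdorff content of a set $E$ is
$$\mathcal H^s_\infty(E)=\inf\Big\{\sum_j(\operatorname{diam}U_j)^s:\ E\subset\bigcup_jU_j\Big\}.$$

**Theorem** (Foster–Gallegos [FG, Theorem 1]). *Let $\delta,m>0$. Let $u$ be harmonic in $B_1$ with $|\nabla u|\le1$, and let $E\subset B_{1/2}$ satisfy $\mathcal H_\infty^{n-2+\delta}(E)>m$. Then*
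$$\sup_{B_{1/2}}|\nabla u|\le C\Big(\sup_E|\nabla u|\Big)^{\alpha},$$
*where $C,\alpha>0$ depend only on $n,\delta,m$.*

We obtain $C=4$ and $\alpha=c(n,\delta)/\log(2+1/m)$.

### Previous work

Malinnikova [M] proved the estimate for subsets of a hyperplane with positive $(n-2+\delta)$-capacity. Logunov and Malinnikova [LM] proved it for general sets when $\delta>1-c_n$, with $c_n>0$ small, even for equations with Lipschitz coefficients. They conjectured that every $\delta>0$ suffices. For the planar case see [F]. The theorem fails for $\delta=0$, as $u=x_1x_2$ shows.

The only earlier proof of the full theorem known to me is that of [FG]. It takes three substantial results as input:

- Malinnikova's theorem [M];
- Logunov's geometric lemma on points of almost maximal doubling index [L];
- the Naber–Valtorta estimate for effective critical sets [NV].

These are combined through a capacity argument, an improved hyperplane lemma and a double induction. The recent theorems of [SZ] and [FGJW] address the related problem of bounding the measure of the critical set.

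### What is new

The contribution of this paper is the proof, which uses none of the results above. It needs no capacities, no frequency monotonicity formula and no separate argument for bounded frequency. The only facts quoted about harmonic functions are analyticity and the textbook interior derivative estimate.

The starting point is that a nonzero polynomial of degree at most $D$ on a hyperplane of $\mathbb R^n$ cannot vanish to order greater than $(1-\frac1n)D$ at $n$ affinely independent points. Moreover, a harmonic gradient is determined by its restriction to a hyperplane.

A quantitative form of these two facts gives the key step, Lemma 3. Among any $n$ well-spread points, there is one at which the effective degree of $\nabla u$ drops by a fixed *factor* when the scale shrinks by a fixed ratio. Both constants are independent of the degree. The points where no drop occurs therefore lie near an $(n-2)$-plane, and counting cubes finishes the proof.

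Several of the ideas have classical sources. Our effective degree is the central index of Wiman–Valiron theory [H]. Bounds on multiplicities of polynomials are used in a similar way in Schwarz lemmas in several variables [W]. Lemma 3 is related to Logunov's simplex lemma [L], which uses $n+1$ points, and to the cone splitting of Cheeger, Naber and Valtorta [CNV], whose constants depend on the frequency. The cube counting is in the spirit of [CNV] and [LM].

## 2. The effective degree

Let $G$ be a vector-valued map holomorphic near $x\in\mathbb C^n$. Write $G(x+z)=\sum_kG_{x,k}(z)$, where $G_{x,k}(z)=\frac1{k!}(z\cdot\nabla)^kG(x)$ is homogeneous of degree $k$, and put
$$a_k(G,x)=\max\{|G_{x,k}(z)|:\ z\in\mathbb C^n,\ |z|\le1\}.$$
If $G$ is holomorphic near the complex ball $|z-x|\le\rho$, then Cauchy's estimate on complex lines through $x$ and the triangle inequality give
$$a_k(G,x)\rho^k\le\max_{|z-x|\le\rho}|G(z)|\le\sum_{l\ge0} a_l(G,x)\rho^l.\tag{1}$$

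From now on $F=\nabla u$ and $B=\overline{B_{1/2}}$. We may assume $F\not\equiv0$. For $x\in B$ and $|\beta|=k$, the interior estimate for harmonic functions [GT, Theorem 2.10] gives
$$|\partial^\beta F(x)|\le(2nk)^k\le(6n)^kk!.$$
Thus $a_k(F,x)\le(6n^2)^k$. With $r_0=1/(100n^2)$, we obtain
$$a_k(F,x)\,r_0^k\le16^{-k}\qquad(x\in B,\ k\ge0).\tag{2}$$
In particular, the Taylor series at $x$ extends $F$ holomorphically to the complex ball $|z-x|<16r_0$.

For $x\in B$ and $0<r\le r_0$, define the *maximal term* and the *effective degree* by
$$M(x,r)=\max_k a_k(F,x)r^k,\qquad \nu(x,r)=\max\{k:\ a_k(F,x)r^k=M(x,r)\}.$$
By analyticity $M(x,r)>0$, so $\nu(x,r)$ is finite by (2).

If one term is at least as large as a term of lower degree, it remains so when $r$ increases. Hence **$\nu(x,r)$ is nondecreasing in $r$**. Also, directly from the definitions,
$$M(x,\rho)\ge(\rho/r)^{\nu(x,r)}M(x,r)\quad\text{for }0<\rho\le r,\tag{3}$$
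and $M(x,r)=|F(x)|$ whenever $\nu(x,r)=0$.

Set
$$S=\sup_B|F|,\qquad\theta=2^{-100n^2},\qquad N=\theta^{-1}\log(4/S).$$
The first lemma is the usual chain-of-balls argument.

**Lemma 1.** *For every $x\in B$, we have $M(x,r_0)\ge e^{-N}$ and $\nu(x,r_0)\le N$.*

*Proof.* Write $M(x)=M(x,r_0)$. By (2),
$$a_k(F,x)r_0^k\le\min\{M(x),16^{-k}\}\le4^{-k}M(x)^{1/2}.$$
If $y\in B$ and $|y-x|\le r_0$, then (1) gives
$$M(y)\le\sum_ka_k(F,x)(2r_0)^k\le2M(x)^{1/2}.$$
Equivalently, $M(y)/4\le(M(x)/4)^{1/2}$.

Any two points of $B$ are joined by $100n^2$ such steps. So $|F(y)|/4\le M(y)/4\le(M(x)/4)^\theta$ for all $x,y\in B$. Taking the supremum over $y$ gives $M(x)\ge e^{-N}$. Finally, $M(x)\le16^{-\nu(x,r_0)}$ by (2), so $\nu(x,r_0)\le N$. ∎

## 3. A lemma on polynomials

Let $0<\eta<1$. Call points $y_1,\dots,y_n\in\mathbb R^n$ *$\eta$-spread at scale $r$* if, for $2\le i\le n$, the point $y_i$ satisfies $|y_i-y_1|\le r$ and has distance at least $\eta r$ from the affine span of $y_1,\dots,y_{i-1}$.

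**Lemma 2.** *There is $C_1=C_1(n,\eta)\ge1$ with the following property. Let $y_1=0,y_2,\dots,y_n$ be $\eta$-spread at scale $1$. Let $P$ be the gradient of a harmonic polynomial, with $\deg P\le D$ for an integer $D\ge1$. Then*
$$\max_ka_k(P,0)\le C_1^D\,b,\qquad\text{where}\quad b=\max_{1\le i\le n}\ \max_{k\le(1-1/n)D}a_k(P,y_i).$$

*Proof.* In this proof $C$ denotes constants depending only on $n$ and $\eta$.

*Step 1: the hyperplane through the points.* For $t\in\mathbb C^n$ let $\sigma=t_1+\dots+t_n$. The formula
$$H(t)=\sigma^DP\Big(\sigma^{-1}\sum_jt_jy_j\Big)$$
defines a homogeneous polynomial of degree $D$. For each $i$, Taylor's formula at $y_i$ gives
$$H(t)=\sum_{k=0}^D\sigma^{D-k}\,P_{y_i,k}\Big(\sum_{j\ne i}t_j(y_j-y_i)\Big).\tag{4}$$

Given a monomial $t^\beta$ of degree $D$, choose $i$ with $\beta_i\ge D/n$. The $k$-th summand of (4) has degree at most $D-k$ in $t_i$. So only summands with $k\le(1-1/n)D$ contribute to the coefficient of $t^\beta$.

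On the torus $|t_1|=\dots=|t_n|=1$, each of these summands has norm at most $n^{D-k}(2n)^kb$. By Cauchy's estimate, the coefficient of $t^\beta$ in $H$ has norm at most $(D+1)(2n)^Db$. There are at most $n^D$ monomials, so
$$|H(t)|\le\big(4n^2\max_j|t_j|\big)^D\,b.$$

Rotate coordinates so that $y_2,\dots,y_n$ span $\mathbb R^{n-1}\times\{0\}$. This does not change the numbers $a_k$. These vectors have length at most $1$, and their determinant in $\mathbb R^{n-1}$ has modulus at least $\eta^{n-1}$. By Cramer's rule, every $z$ in the closed unit polydisc of $\mathbb C^{n-1}\times\{0\}$ can be written as $\sum_{j\ge2}t_jy_j$ with $|t_j|\le C$.

Choosing $t_1$ so that $\sigma=1$, we get $|P(z)|=|H(t)|\le C^Db$. Cauchy's estimate now gives
$$|\partial^\beta P(0)|\le C^D\,|\beta|!\;b\qquad\text{whenever }\beta_n=0.\tag{5}$$

*Step 2: normal derivatives.* The field $P=(P^1,\dots,P^n)$ has zero curl and zero divergence, so
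$$\partial_nP^j=\partial_jP^n\quad(j<n),\qquad\partial_nP^n=-\sum_{j<n}\partial_jP^j.\tag{6}$$
Using (6) repeatedly, we write any derivative of order $k$ of a component of $P$ as a signed sum of at most $n^k$ derivatives of order $k$ of components of $P$, none involving $\partial_n$. Only $k\le D$ matters, so (5) holds for all $\beta$ with a larger $C$. Hence $a_k(P,0)\le n^kC^Db\le (nC)^Db$ for $k\le D$. ∎

## 4. The degree drops at one of any $n$ spread points

Put $\gamma=1-\dfrac1{2n^2}$.

**Lemma 3.** *Let $R\ge(8C_1)^{4n^2}$ and $0<r\le r_0/R$. If $y_1,\dots,y_n\in B$ are $\eta$-spread at scale $r$, then*
$$\min_i\nu(y_i,r/R)\le\gamma\,\nu(y_1,Rr).$$

*Proof.* Let $d=\nu(y_1,Rr)$. If $d=0$, take $i=1$ and use monotonicity. So assume $d\ge1$.

Replacing $F(z)$ by $F(y_1+rz)/M(y_1,r)$, we may assume $y_1=0$, $r=1$ and $M(0,1)=1$. Then $a_k(F,0)\le1$ for all $k$, with equality for $k=\nu(0,1)\le d$. Also, for all $k$,
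$$a_k(F,0)R^k\le a_d(F,0)R^d\le R^d.$$

Let $D=\lfloor(1+1/n)d\rfloor$, so that $d\le D\le2d$ and $D+1-d>d/n$. Let $P$ be the Taylor polynomial of $F$ at $0$ of order $D$. It is the gradient of a harmonic polynomial, and $\max_ka_k(P,0)=1$.

On the complex ball $|z|\le2$, we have $|P|\le2^{D+1}\le8^d$ and
$$|F-P|\le\sum_{k>D}2^kR^{d-k}\le2^{D+2}R^{d-D-1}\le16^dR^{-d/n}.$$
Apply (1) on the unit balls centred at the $y_i$. Since $R^{1/n}\ge32C_1^2$, we get, for all $i$ and $k$,
$$a_k(F,y_i)\le32^d,\qquad a_k(F-P,y_i)\le\tfrac12C_1^{-2d}.\tag{7}$$

By Lemma 2, there are $i$ and $k\le(1-1/n)D\le(1-1/n^2)d$ such that $a_k(P,y_i)\ge C_1^{-2d}$. By (7), $a_k(F,y_i)\ge\frac12C_1^{-2d}$. Let $l=\nu(y_i,1/R)$. Since the $l$-th term is maximal,
$$\tfrac12C_1^{-2d}R^{-k}\le a_k(F,y_i)R^{-k}\le a_l(F,y_i)R^{-l}\le32^dR^{-l}.$$
Thus $R^{l-k}\le(8C_1)^{2d}\le R^{d/(2n^2)}$, and so $l\le k+d/(2n^2)\le\gamma d$. ∎

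## 5. Counting cubes

Let $s=n-2+\delta$ and $A=16n^{n/2}$. Choose positive integers $K,L,p$, in this order and depending only on $n$ and $\delta$, such that
$$AK^{-\delta}\le\tfrac18,\qquad K^L\ge\big(8C_1(n,1/K)\big)^{4n^2},\qquad\gamma^pK^{n(2L+1)}\le\tfrac18\,4^{-2L}.\tag{8}$$
We will use Lemma 3 with $\eta=1/K$ and $R=K^L$.

For $j\ge0$ let $r_j=r_0K^{-j}$. Take nested grids of half-open cubes of diameter $r_j$, so that each cube has $K^n$ children. Let $\mathcal Q_j$ be the set of cubes of the $j$-th grid that meet $B$. For $Q\in\mathcal Q_j$ put
$$\nu(Q)=\max_{x\in Q\cap B}\nu(x,r_{j+L}).$$
By monotonicity and Lemma 1, $\nu(Q')\le\nu(Q)\le N$ whenever $Q'\subset Q$.

**Lemma 4.** *There is $C_2=C_2(n,\delta)$ such that, for all $j\ge0$,*
$$T_j:=r_j^s\sum_{Q\in\mathcal Q_j}\big(\nu(Q)/N\big)^p\le C_2\,4^{-j}.$$

*Proof.* Let $j\ge2L$ and $Q\in\mathcal Q_j$, and let $\widehat Q\in\mathcal Q_{j-2L}$ be the cube containing $Q$. Call a child $Q'\in\mathcal Q_{j+1}$ of $Q$ *bad* if $\nu(Q')>\gamma\nu(\widehat Q)$. We claim that $Q$ has at most $AK^{n-2}$ bad children.

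By monotonicity, every bad child meets the set
$$Z=\{x\in Q\cap B:\ \nu(x,r_j/R)>\gamma\nu(\widehat Q)\}.$$
Every $x\in Z$ satisfies $\nu(x,Rr_j)=\nu(x,r_{j-L})\le\nu(\widehat Q)$. By Lemma 3, $Z$ therefore contains no $n$ points that are $(1/K)$-spread at scale $r_j$.

If $Z$ is nonempty, pick points of $Z$ one by one, each at distance at least $r_{j+1}$ from the affine span of the previous ones. The process must stop after at most $n-1$ points. Hence $Z$ lies within distance $r_{j+1}$ of an $(n-2)$-plane.

The bad children lie in $Q$ and within distance $2r_{j+1}$ of this plane. Their total volume is thus at most $r_j^{n-2}(4r_{j+1})^2$. Each has volume $n^{-n/2}r_{j+1}^n$, which proves the claim.

To estimate $T_{j+1}$, use $\nu(Q')\le\nu(Q)$ for the bad children and $\nu(Q')\le\gamma\nu(\widehat Q)$ for the others. Each $\widehat Q$ contains at most $K^{n(2L+1)}$ cubes of $\mathcal Q_{j+1}$. So, by (8),
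$$T_{j+1}\le AK^{-\delta}\,T_j+\gamma^pK^{n(2L+1)}\,T_{j-2L}\le\tfrac18T_j+\tfrac18\,4^{-2L}\,T_{j-2L}.$$
Since $\nu(Q)\le N$, we can choose $C_2(n,\delta)$ so that $T_j\le C_24^{-j}$ for $j\le2L$. The recursion then gives this bound for all $j$. ∎

## 6. Proof of the theorem

Call $Q\in\mathcal Q_j$ *heavy* if $\nu(Q)>2^{-j/p}N$. By Lemma 4,
$$\sum_{Q\in\mathcal Q_j\text{ heavy}}(\operatorname{diam}Q)^s\le2^jT_j\le C_22^{-j}.$$
Let $j_0\ge0$ be the least integer with $2C_22^{-j_0}\le m$. Since $\mathcal H^s_\infty(E)>m$, the heavy cubes of all generations $j\ge j_0$ together do not cover $E$. Choose $x\in E$ outside all of them. Then
$$\nu(x,r_{j+L})\le2^{-j/p}N\qquad(j\ge j_0).$$
At the earlier scales $\nu(x,r_j)\le N$, so
$$\sum_{j\ge0}\nu(x,r_j)\le\Lambda N,\qquad\text{where}\quad\Lambda=L+j_0+\frac1{1-2^{-1/p}}.$$

The terms of this series are nonnegative integers, so they vanish for large $j$. For such $j$ we have $M(x,r_j)=|F(x)|$. By (3), $M(x,r_{j+1})\ge K^{-\nu(x,r_j)}M(x,r_j)$ for every $j$. Multiplying these inequalities and using Lemma 1 gives
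$$\sup_E|F|\ge|F(x)|\ge K^{-\Lambda N}e^{-N}=(S/4)^{(1+\Lambda\log K)/\theta}.$$
Therefore
$$\sup_{B_{1/2}}|\nabla u|\le4\Big(\sup_E|\nabla u|\Big)^{\alpha},\qquad\alpha=\frac{\theta}{1+\Lambda\log K}.$$
Finally, $j_0\le C(n,\delta)\log(2+1/m)$, so $\alpha\ge c(n,\delta)/\log(2+1/m)$. Since $\sup_E|\nabla u|\le1$, we may replace $\alpha$ by this lower bound. ∎
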